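\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\Herm}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Vect}{span}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\def\F{\mathbb{F}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\calD{\mathcal{D}}
\def\calX{\mathcal{X}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]

\title{Large spaces of real-diagonalizable matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

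\begin{document}
\maketitle

\begin{abstract}
Consider a real vector space of $n$-by-$n$ matrices, each of which is diagonalizable with real eigenvalues. The range of the symbol of a strongly hyperbolic first order system is an example. By work of Vaillant and Nishitani, such a space is conjugate to a space of Hermitian matrices when its dimension is very close to the greatest possible one. Here we find the exact threshold for all $n\geq 3$. The greatest dimension for which the conclusion can fail is $\binom{n-1}{2}+3$ for real matrices. For complex matrices it is $(n-2)^2+5$, unless $n=5$, where it is $15$. These values are attained by strongly hyperbolic systems. We also show that, in sufficiently many space variables ($n+1$ in the real case), a generic symmetric system remains symmetrizable under every small strongly hyperbolic perturbation.
\end{abstract}

\tableofcontents

\section{Introduction}

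\subsection{The problem}

Let $\F$ be one of the fields $\R$ and $\C$, and set $d:=\dim_\R\F$. Unless stated otherwise, a \emph{space} of matrices or of operators is a real linear subspace, and $\dim$ stands for the dimension over $\R$. We write $\Herm_n(\F)$ for the space of all Hermitian matrices of $\Mat_n(\F)$ (the symmetric ones if $\F=\R$), and we set
$$h(n):=\dim \Herm_n(\F)=n+d\binom{n}{2}.$$

\begin{Def}
A space $S\subseteq\Mat_n(\F)$ is \textbf{real-diagonalizable} when each of its elements is diagonalizable with real eigenvalues. It is \textbf{uniformly diagonalizable} when, moreover, the diagonalizing matrices can be chosen with bounded condition numbers. It is \textbf{symmetrizable} when there is a positive definite $L\in\Herm_n(\F)$ such that $LS\subseteq\Herm_n(\F)$.
\end{Def}

Thus $S$ is symmetrizable if and only if a single inner product makes all its elements selfadjoint, i.e., $S$ is conjugate to a subspace of $\Herm_n(\F)$. None of the three properties changes if we replace $S$ with $\R I_n+S$.

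These notions come from the Cauchy problem. To a system
$$\partial_t f+A_1\,\partial_1f+\cdots+A_\nu\,\partial_\nu f=0$$
with coefficients in $\Mat_n(\F)$ one attaches the space $S=\Vect_\R(I_n,A_1,\dots,A_\nu)$, whose dimension is called the \textbf{reduced dimension} of the system. The system is strongly hyperbolic exactly when $S$ is uniformly diagonalizable \cite{KY}, and it is symmetrizable in the sense of Friedrichs \cite{Friedrichs} exactly when $S$ is symmetrizable. The two classes of systems agree for $n=2$ by a theorem of Strang \cite{Strang}, but an example of Lax \cite{Lax} separates them for $n=3$.

A real-diagonalizable space has dimension at most $h(n)$. Let us call $h(n)-\dim S$ its \textbf{defect}. Vaillant \cite{V78} discovered that a large reduced dimension forces symmetrizability, and this leads to the problem that we solve here:
\begin{itemize}
\item What is the greatest dimension of a real-diagonalizable subspace of $\Mat_n(\F)$ that is not symmetrizable?
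\end{itemize}

The case of real spaces with defect $0$ goes back to \cite{V78}; see also \cite{Dobovisek,RandedSP}. Oshime \cite{Oshime1,Oshime2} classified the strongly hyperbolic $3$-by-$3$ systems with real coefficients, and the nonstrictly hyperbolic ones among those with complex coefficients. Nishitani \cite{Nishitani} obtained symmetrizability for real spaces with defect $1$, for all $n$. Vaillant then treated $4$-by-$4$ systems \cite{V00}, real systems with defect $2$ or $3$ (in part under the assumption of uniform diagonalizability) \cite{Vreal}, and complex systems with similarly small defect \cite{Vcomplex}. To our knowledge, no earlier theorem of this kind allows a defect greater than $3$, however large $n$ is.

\subsection{Main results}

For $n\geq3$, we set $\theta(n):=h(n-2)+2d+1$, except that $\theta(5):=15$ if $\F=\C$. Explicitly,
$$\theta(n)=\begin{cases}
\binom{n-1}{2}+3 & \text{if $\F=\R$,}\\
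(n-2)^2+5 & \text{if $\F=\C$ and $n\neq5$,}\\
15 & \text{if $\F=\C$ and $n=5$.}
\end{cases}$$

\begin{theo}\label{theo:main}
Let $n\geq3$.
\begin{enumerate}[(a)]
\item Every real-diagonalizable subspace of $\Mat_n(\F)$ with dimension greater than $\theta(n)$ is symmetrizable.
\item There is a uniformly diagonalizable subspace of $\Mat_n(\F)$ with dimension $\theta(n)$ that contains $I_n$ and is not symmetrizable.
\end{enumerate}
\end{theo}

In other words, the greatest defect that guarantees symmetrizability is $2n-5$ in the real case, and $4n-10$ in the complex case ($9$ if $n=5$). No uniformity is assumed in (a), and by (b) nothing would be gained by assuming it.

The method also gives a criterion that can be met in dimension as low as $d(n-1)+3$.

\begin{theo}\label{theo:criterion}
Let $n\geq3$, and let $S\subseteq\Mat_n(\F)$ be a real-diagonalizable space that contains $I_n$. Assume that there are $u,v\in S$ and $x\in\F^n\smallsetminus\{0\}$ such that:
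\begin{enumerate}[(i)]
\item $u$ has nonnegative eigenvalues, $\Ker u=\F x$, and $\dim Sx=d(n-1)+1$;
\item $vx=0$, and $\overline{u}^{\,-1}\overline{v}$ has $n-1$ distinct eigenvalues, where $\overline u$ and $\overline v$ are the induced endomorphisms of $\F^n/\F x$.
\end{enumerate}
Then $S$ is symmetrizable.
\end{theo}

\subsection{Examples}\label{section:examples}

We prove point (b) of Theorem \ref{theo:main} at once. Fix an integer $p<n$ and a unit vector $e\in\F^{n-p}$. Our examples consist of matrices of the form
$$M=\begin{bmatrix} B & e\,(\gamma')^*\\ \gamma\,e^* & D\end{bmatrix},$$
where $B$ ranges over $\Herm_{n-p}(\F)$ and $(\gamma,\gamma',D)$ ranges over a subspace of $\F^p\times\F^p\times\Herm_p(\F)$. For $H\in\Herm_p(\F)$, the matrix $(I_{n-p}\oplus H)M$ is Hermitian if and only if
\begin{equation}\label{eq:H}
HD=DH\quad\text{and}\quad H\gamma=\gamma'.
\end{equation}
So, the space is uniformly diagonalizable if for each triple $(\gamma,\gamma',D)$ we can solve \eqref{eq:H} with a matrix $H$ whose eigenvalues lie in $[\frac13,3]$. On the other hand, a symmetrizer of the whole space commutes with all the matrices $B\oplus0$, and hence is a multiple of some $I_{n-p}\oplus H$. So, the space is not symmetrizable if no single $H$ solves \eqref{eq:H} for all the triples.

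\medskip
\noindent\textbf{The real case.} We take $p=2$ and
$$\gamma=\begin{bmatrix}s\\ t\end{bmatrix},\quad \gamma'=\begin{bmatrix}s\\ 2t\end{bmatrix},\quad D=\begin{bmatrix}\lambda+s & t\\ t&\lambda-s\end{bmatrix}\quad\text{with $(\lambda,s,t)\in\R^3$.}$$
If $y=(\cos\alpha,\sin\alpha)$ is an eigenvector of $D$, then $(s,t)=r(\cos2\alpha,\sin2\alpha)$ for some $r\in\R$. Hence $y^T\gamma=r\cos\alpha$ and $y^T\gamma'=(1+2\sin^2\alpha)\,r\cos\alpha$. We solve \eqref{eq:H} by taking an orthonormal eigenbasis of $D$ and letting $H$ multiply each of its vectors by the corresponding number $1+2\sin^2\alpha$. A common solution would commute with $\Herm_2(\R)$, so it would be scalar, which $H\gamma=\gamma'$ forbids. The dimension is $h(n-2)+3$.

\medskip
\noindent\textbf{The complex case.} Let $p$ be even, and let $j$ be an antiunitary operator on $\C^p$ such that $j^2=-\id$. Then $jy$ is orthogonal to $y$ for all $y$. We let $\gamma$ range over $\C^p$, we set $\gamma':=\gamma+j\gamma$, and we let $D$ range over the Hermitian matrices that commute with $j$. These are the quaternionic Hermitian matrices of size $p/2$, and they form a space of dimension $\binom p2$.

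Each eigenspace of $D$ is stable under $j$. For each nonzero component $y$ of $\gamma$ along these eigenspaces, let $H$ act on the plane with basis $(y,jy)$ by the matrix $\left[\begin{smallmatrix}1&1\\1&2\end{smallmatrix}\right]$, and let $H$ be the identity on the orthogonal complement of all these planes. This solves \eqref{eq:H}. There is no common solution because $\gamma\mapsto\gamma+j\gamma$ is not $\C$-linear. The dimension is $(n-p)^2+2p+\binom p2$. This equals $(n-2)^2+5$ for $p=2$, and $15$ for $(n,p)=(5,4)$.

\medskip
For $n=3$ these systems fall within the scope of Oshime's classification, and we claim no novelty for them.

\subsection{Strategy, and structure of the article}

We adapt the method by which de Seguins Pazzis \cite{dSPsymplectic} classifies the largest affine spaces of symplectic forms, a method that originates in Atkinson's work \cite{Atkinson}. There, a space of operators is studied through its evaluation mappings $v\mapsto vx$. One chooses $x$ so that the evaluation has maximal rank, and one finds a bilinear form attached to the subspace of all operators that vanish at $x$. The maximality of the rank yields a sequence of identities, those of the Flanders--Atkinson lemma, and they serve to extend the form to the whole space.

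This cannot be applied directly to our problem: for a large real-diagonalizable space the generic evaluation mapping has a range that spans $\F^n$, and the identities say nothing. The remedy is to take for $x$ an eigenvector for the \emph{least} eigenvalue of some $u\in S$. We prove that every element of $S$ that annihilates $x$ also annihilates the matching left eigenvector. Evaluation at the pair of eigenvectors is therefore degenerate, and it stays so when $u$ moves. Expanding this to the orders $1$, $2$ and $3$ gives our substitute for the Flanders--Atkinson identities. The first order provides an inner product for the operators that vanish at $x$. The next two extend it to $S$, provided that those operators act transitively. When they do not, the original identities apply to them and bound the dimension.

Section \ref{section:basics} collects what we need from the theory of hyperbolic polynomials, and Section \ref{section:intransitive} bounds the dimension of intransitive spaces. The inner product is constructed in Section \ref{section:ground} and extended in Section \ref{section:extension}. The two theorems are deduced in Section \ref{section:completing}, and applied to hyperbolic systems in Section \ref{section:application}.

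Inner products are linear in their second variable, and $\Ran v$ denotes the range of $v$.

\section{Basics on real-diagonalizable spaces}\label{section:basics}

In this section, $V$ is an $n$-dimensional vector space over $\F$, and $S\subseteq\End(V)$ is a real-diagonalizable space that contains $\id$.

\subsection{Dimension bounds}

\begin{lemma}\label{lemma:dim}
One has $\dim S\leq h(n)$. If $S$ has an invariant $\F$-linear subspace $W$ with $\dim_\F W=k$, then $\dim S\leq h(k)+h(n-k)$.
\end{lemma}

\begin{proof}
A skew-Hermitian matrix with real eigenvalues is zero, which gives the first bound. The spaces induced by $S$ on $W$ and $V/W$ are real-diagonalizable. An element of $S$ that induces zero on both is nilpotent, and hence zero. This gives the second bound.
\end{proof}

\subsection{Changing the direction of hyperbolicity}

A real homogeneous polynomial $P$ is \textbf{hyperbolic} with respect to a vector $e$ when $P(e)\neq0$ and $t\mapsto P(te-w)$ has only real roots for all $w$. We use the following classical facts; see \cite{Garding} for the first assertion, and \cite{Renegar} for both.

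\begin{theo}\label{theo:Garding}
Let $P$ be hyperbolic with respect to $e$, and let $e'$ be such that all the roots of $t\mapsto P(te-e')$ are positive. Then $P$ is hyperbolic with respect to $e'$. Moreover, for every $w$, the polynomials $t\mapsto P(w+te)$ and $t\mapsto P(w+te')$ vanish to the same order at $0$.
\end{theo}

\begin{cor}\label{cor:direction}
If $u\in S$ has positive eigenvalues, then $u^{-1}S$ is real-diagonalizable.
\end{cor}

\begin{proof}
The determinant is real on $S$ and hyperbolic with respect to $\id$, and hence with respect to $u$. So, for $v\in S$, every eigenvalue $t$ of $u^{-1}v$ is real. Its algebraic multiplicity is that of $0$ as an eigenvalue of $tu-v$. Since $tu-v$ is diagonalizable, this is $\dim_\F\Ker(tu-v)$.
\end{proof}

\begin{lemma}[Pencil Lemma]\label{lemma:pencil}
Let $u\in S$ have nonnegative eigenvalues and rank $m\geq1$. Let $v\in S$ satisfy $\rk(u+tv)\leq m$ for all small real $t$. Then $v$ vanishes on $\Ker u$ and maps into $\Ran u$.
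\end{lemma}

\begin{proof}
All the elements of $\Vect_\R(u,v)$ have rank at most $m$. Hence
$$P(\lambda,\sigma,\tau):=\lambda^{m-n}\det(\lambda\id+\sigma u+\tau v)$$
is a polynomial of degree $m$, and Theorem \ref{theo:Garding} applies to it with $e=(1,0,0)$ and $e'=(0,1,0)$. In particular $\sigma\mapsto P(0,\sigma,1)$ is a nonzero multiple of a monic polynomial $\pi$ of degree $m$ with real roots.

Let $\sigma_0$ be a root of $\pi$, with multiplicity $k$. Then $\lambda\mapsto P(\lambda,\sigma_0,1)$ vanishes to order $k$ at $0$, so the diagonalizable operator $\sigma_0u+v$ has rank $m-k$. Therefore each $m$-by-$m$ minor of $\sigma u+v$ vanishes to order at least $k$ at $\sigma_0$. So $\pi$ divides all these minors, which have degree at most $m$, and we get $\wedge^m(\sigma u+v)=\pi(\sigma)\wedge^m u$. Whenever $\pi(\sigma)\neq0$, it follows that $\sigma u+v$ has the same kernel and the same range as $u$.
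\end{proof}

\section{Intransitive spaces of Hermitian matrices}\label{section:intransitive}

\subsection{Two tools from the theory of bounded rank spaces}

A set $\calX\subseteq\Hom(V,V')$ is called \textbf{transitive} when $\calX y$ spans $V'$ over $\F$ for some $y\in V$, and \textbf{intransitive} otherwise. In the first case, the suitable vectors $y$ form a dense Zariski open set.

Our first tool consists of the first two identities of the Flanders--Atkinson lemma (\cite{Atkinson}; see also section 6.1 of \cite{dSPsymplectic}), written for the evaluation mappings at $y$ and $y'$.

\begin{lemma}\label{lemma:FA}
Let $\calX$ be an $\F$-linear subspace of $\Hom(V,V')$, and let $y\in V$ maximize $\dim_\F\calX y$. Let $D\in\calX$ vanish at $y$, and let $y'\in V$. Then:
\begin{enumerate}[(i)]
\item $Dy'\in\calX y$;
\item $Ey'\in\calX y$ for every $E\in\calX$ such that $Ey=Dy'$.
\end{enumerate}
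\end{lemma}

The second tool is due to Atkinson and Lloyd \cite{Atkinson,AtkinsonLloyd}.

\begin{theo}\label{theo:Atkinson}
Let $\calX$ be an intransitive $\F$-linear subspace of $\Hom(V,V')$, with $q:=\dim_\F V'\geq2$. Assume that the image of $\calX$ in $\Hom(V,V'/W')$ is transitive for every nonzero $\F$-linear subspace $W'$ of $V'$. Then $\dim_\F\calX\leq\binom q2$. If equality holds and $q\geq3$, then all the elements of $\calX$ have even rank.
\end{theo}

This is theorem 1 of \cite{dSPAtkinson}, applied as in section 5 there. Indeed, the matrices of the bilinear forms $(N,\psi)\in\calX\times(V')^\star\mapsto\psi(Ny)$, with $y\in V$, make up a semi-primitive space with upper rank $q-1$. In the case of equality, that theorem shows that in a suitable basis of $V'$ each element of $\calX$ is a surjection $V\to\F^q$ followed by an alternating matrix.

\subsection{The Transitivity Lemma}

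\begin{lemma}[Transitivity Lemma]\label{lemma:transitivity}
Let $T$ be an intransitive subspace of $\Herm_k(\F)$, with $k\geq1$.
\begin{enumerate}[(a)]
\item One has $\dim T\leq h(k-1)$.
\item If $I_k\in T$ (so that $k\geq2$), then $\dim T\leq h(k-2)+1$, except when $\F=\C$ and $k=4$, in which case $\dim T\leq6$.
\end{enumerate}
\end{lemma}

\begin{proof}
We can assume that $T\neq\{0\}$. Choose $y$ so that $Z:=\Vect_\F(Ty)$ has the greatest possible dimension $r$ over $\F$, and so that $\ip{y}{Dy}\neq0$ for some $D\in T$. Both conditions define dense open sets. Then $W:=Z\cap y^\bot$ has dimension $r-1$ over $\F$.

Set $T_y:=\{D\in T: Dy=0\}$. The elements of $T_y$ map into $y^\bot$, and they map into $Z$ by Lemma \ref{lemma:FA} applied to $\Vect_\F T$. So they map into $W$ and vanish on $W^\bot$. Besides, $\ip{y}{Dy}$ is real for all $D\in T$, whence $\dim Ty\leq d(r-1)+1$. Therefore
\begin{equation}\label{eq:hr}
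\dim T=\dim Ty+\dim T_y\leq d(r-1)+1+h(r-1)=h(r).
\end{equation}
This proves (a). From now on we assume that $I_k\in T$.

\medskip
\noindent\textbf{Case 1: $\F=\R$.}
By \eqref{eq:hr} we can assume that $r=k-1$. If $T_y$ is intransitive on $W$, then (a) gives $\dim T\leq(k-1)+h(k-3)=h(k-2)+1$.

Assume that $T_y$ is transitive on $W$. Let $z$ span $Z^\bot$, and split $T=\R I_k\oplus T'$ with $T':=\{E\in T: Ey\in W\}$. We have $T_yy'=W$ for all $y'$ in a dense subset of $\R^k$. For such a vector $y'$ and for $E\in T'$, point (ii) of Lemma \ref{lemma:FA} gives $\ip{z}{Ey'}=0$. Hence $T'z=\{0\}$, and $T'$ is a space of selfadjoint operators on $Z$. It is intransitive there, since $T'y''=Z$ with $y''\in Z$ would give $T(y''+z)=\R^k$. By (a), $\dim T'\leq h(k-2)$.

\medskip
\noindent\textbf{Case 2: $\F=\C$.}
Among the nonzero orthogonal projections $\pi:\C^k\to V'$ for which $\pi T\subseteq\Hom(\C^k,V')$ is intransitive, choose one with the least rank $q$. Set $j:=k-q$ and $\calX:=\Vect_\C(\pi T)$. As $\pi\in\calX$ we have $q\geq2$, and Theorem \ref{theo:Atkinson} gives $\dim_\C\calX\leq\binom q2$. The kernel of $D\in T\mapsto\pi D$ has dimension at most $j^2$, and $i\pi\in\calX\smallsetminus\pi T$. Hence
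$$\dim T\leq j^2+q(q-1)-1=(k-2)^2+1-(q-2)(2j-3).$$
This is enough if $q=2$ or $j\geq2$.

Assume that $q\geq3$ and $j\leq1$. With $\calX_0:=\pi T\cap i\pi T$, we have $\dim\pi T=\dim_\C\calX+\dim_\C\calX_0$. The elements of $\calX_0$ vanish on $V'$, since their restrictions to it are both Hermitian and skew-Hermitian. So $\calX_0=\{0\}$ if $j=0$. If $j=1$, evaluating at a nonzero vector $w\in(V')^\bot$ embeds $\calX_0$ in $\calX w\neq V'$, whence $\dim_\C\calX_0\leq q-1$. In both cases we find $\dim T\leq\binom k2$.

Now $\binom k2\leq(k-2)^2+1$ for $k\geq5$, and $\binom42=6$. Finally, if $k=3$ then $q=3$ and $\calX$ contains $I_3$, whose rank is odd. So $\dim T=\dim_\C\calX\leq2$ by Theorem \ref{theo:Atkinson}.
\end{proof}

\section{The operators that vanish on a ground space}\label{section:ground}

In this section and the next one, $V$ is an $n$-dimensional vector space over $\F$, and $S\subseteq\End(V)$ is a real-diagonalizable space such that $\R\id\subsetneq S$.

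\subsection{Ground spaces}

For $w\in S$, denote by $\lambda(w)$ its least eigenvalue, and set
$$K_w:=\Ker(w-\lambda(w)\id),\qquad R_w:=\Ran(w-\lambda(w)\id).$$
We call $K_w$ the \textbf{ground space} of $w$, and we set
$$S^{(w)}:=\{v\in S: vK_w=\{0\}\}.$$
Let $\mu$ be the least value of $\dim_\F K_w$, let $\Omega\subseteq S$ be the set where it is attained, and put $m:=n-\mu\geq1$.

If $w$ is close to $w_0\in\Omega$, then exactly $\mu$ of its eigenvalues, counted with multiplicities, are close to $\lambda(w_0)$. The least one has multiplicity at least $\mu$, so they are all equal. Hence $\Omega$ is open. The spectral projection onto $K_w$, and with it $\lambda(w)$, is a real analytic function of $w\in\Omega$.

Let $u\in\Omega$ satisfy $\lambda(u)=0$. Write $K:=K_u$ and $R:=R_u$, let $U$ be the automorphism of $R$ induced by $u$, and set $L:=\id_K\oplus\, U^{-1}$. Along $V=K\oplus R$, we write
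$$Lv=\begin{bmatrix}a(v)&\rho(v)\\ c(v)&E(v)\end{bmatrix}\quad\text{for $v\in S$.}$$
In particular $Lu=0\oplus\id_R$, and $c$ and $\rho$ vanish at $\id$.

The real-rootedness argument in the next proof is a familiar one in the study of the curvature of hyperbolicity cones; compare \cite{NetzerSanyal}.

\begin{lemma}[Curvature Lemma]\label{lemma:curvature}
Let $v\in S$. Then $a(v)\in\R\id_K$, and $\rho(v)c(v)=q(v)\id_K$ for some real number $q(v)\geq0$. If $q(v)=0$, then $c(v)=0$ and $\rho(v)=0$.
\end{lemma}

\begin{proof}
Expand $f(t):=\lambda(u+tv)=f_1t+f_2t^2+\cdots$. For small $t$, the operator $L(u+tv-f(t)\id)$ has rank $m$, and its lower-right block is $\id_R+O(t)$. So the Schur complement of that block vanishes:
$$t\,a(v)-f(t)\id_K=t^2\rho(v)c(v)+O(t^3).$$
Hence $a(v)=f_1\id_K$ and $\rho(v)c(v)=-f_2\id_K$. Replacing $v$ with $v-f_1\id$, we can assume that $f_1=0$. If $f=0$, the Pencil Lemma gives $c(v)=0$ and $\rho(v)=0$. It remains to prove that $f_2<0$ otherwise.

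So, write $f(t)=\kappa\,g(t)^j$ with $\kappa\in\R\smallsetminus\{0\}$, $j\geq2$, and $g(t)=t+O(t^2)$ a convergent real power series. The identity $\det(u+tv-f(t)\id)=0$ persists for small complex $t$. Let $\varepsilon>0$ be small. By Corollary \ref{cor:direction}, the polynomial $t\mapsto\det(u+\varepsilon\id+tv)$ has only real roots, so all the small solutions of $f(t)=-\varepsilon$ are real. As $g$ is locally invertible, all the $j$-th roots of $-\varepsilon/\kappa$ are real. This forces $j=2$ and $\kappa<0$.
\end{proof}

From now on we view $a(v)$ as a real number.

\begin{cor}\label{cor:leftright}
For all $w\in\Omega$, every element of $S^{(w)}$ maps into $R_w$.
\end{cor}

\begin{proof}
Take $u=w-\lambda(w)\id$. If $v\in S^{(w)}$ then $a(v)=0$ and $c(v)=0$. Hence $q(v)=0$, and so $\rho(v)=0$.
\end{proof}

\subsection{Moving the ground space}\label{section:moving}

We now fix $u\in\Omega$ such that $\lambda(u)=0$ and such that \emph{$\dim S^{(u)}$ is the minimum of $\dim S^{(w)}$ over $\Omega$.} We also fix $x\in K\smallsetminus\{0\}$, and we set
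$$C:=\{c(v)x\mid v\in S\}\subseteq R\qquad\text{and}\qquad T:=E(S^{(u)})\subseteq\End(R).$$
Beware that $C$ is only a real subspace of $R$.

If $c(v)x=0$ then $q(v)=0$, so $c(v)$ and $\rho(v)$ vanish. Hence $\rho(v)$ and $q(v)$ depend only on $\xi:=c(v)x$, and we denote them by $\rho_\xi$ and $q(\xi)$. The mapping $\xi\mapsto\rho_\xi$ is $\R$-linear, $q$ is a positive definite quadratic form on $C$, and
\begin{equation}\label{eq:q}
\forall\xi\in C,\quad\rho_\xi(\xi)=q(\xi)\,x.
\end{equation}

The mapping $v\mapsto(a(v),c(v)x)$ takes $S$ onto $\R\times C$, and its kernel is $S^{(u)}$. Each $v\in S^{(u)}$ equals $0\oplus UE(v)$. Therefore
\begin{equation}\label{eq:dimS}
\dim S=1+\dim C+\dim T.
\end{equation}
The space $\R\id_R+UT$ is real-diagonalizable and contains $U$. By Corollary \ref{cor:direction}, $T$ is real-diagonalizable. It contains $\id_R=E(u)$.

\begin{lemma}[Moving Lemma]\label{lemma:moving}
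Let $s\in S$. There are analytic germs
$$X(t)=t\,c(s)+O(t^2)\in\Hom(K,R),\qquad Y(t)=t\,\rho(s)+O(t^2)\in\Hom(R,K)$$
with the following property. For every $D\in T$, there is an analytic germ $t\mapsto v_t\in S$ such that $E(v_0)=D$ and
\begin{equation}\label{eq:moving}
c(v_t)=-E(v_t)X(t),\quad \rho(v_t)=-Y(t)E(v_t),\quad a(v_t)\id_K=-\rho(v_t)X(t).
\end{equation}
\end{lemma}

\begin{proof}
For small $t$, the operator $w_t:=u-ts-\lambda(u-ts)\id$ belongs to $\Omega$ and has rank $m$, and $E(w_t)=\id_R+O(t)$ is invertible. Set
$$X(t):=-E(w_t)^{-1}c(w_t)\quad\text{and}\quad Y(t):=-\rho(w_t)E(w_t)^{-1}.$$
These germs have the stated expansions. The space $K_{w_t}$ is the graph of $X(t)$, and $LR_{w_t}$ is the kernel of $\begin{bmatrix}\id_K&Y(t)\end{bmatrix}$. By Corollary \ref{cor:leftright}, every element of $S^{(w_t)}$ satisfies \eqref{eq:moving}.

Now, $S^{(w_t)}$ is the kernel of a linear mapping on $S$ that depends analytically on $t$. By the choice of $u$, the rank of this mapping is maximal at $t=0$, so it is constant near $0$. Hence every element of $S^{(u)}$ is the value at $0$ of an analytic germ $v_t\in S^{(w_t)}$.
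\end{proof}

\begin{cor}\label{cor:firstorder}
For all $D\in T$ and $\xi\in C$, one has $D\xi\in C$ and $\rho_{D\xi}=\rho_\xi D$.
\end{cor}

\begin{proof}
Write $\xi=c(s)x$, and let $v'$ be the derivative of $v_t$ at $0$. By \eqref{eq:moving}, $c(-v')=Dc(s)$ and $\rho(-v')=\rho(s)D$.
\end{proof}

\subsection{Constructing an inner product}\label{section:innerproduct}

Let $b$ be the real inner product on $C$ such that $b(\xi,\xi)=q(\xi)$. Polarizing \eqref{eq:q} and using Corollary \ref{cor:firstorder}, we find
\begin{equation}\label{eq:b}
2b(D\xi,\xi')\,x=\rho_\xi(D\xi')+\rho_{\xi'}(D\xi)\quad\text{for all $D\in T$ and $\xi,\xi'\in C$.}
\end{equation}
The right-hand side is symmetric in $(\xi,\xi')$, so $T$ acts on $C$ by $b$-selfadjoint operators.

Set $R_1:=\Vect_\F C$. Set $C_1:=C\cap iC$ if $\F=\C$, and $C_1:=\{0\}$ if $\F=\R$. Let $C_2$ be the $b$-orthogonal complement of $C_1$ in $C$. All these spaces are $T$-invariant. If $\F=\C$ then $iC_2\cap C=\{0\}$, so that
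$$R_1=C_1\oplus(C_2\oplus iC_2).$$
For $y\in R_1$ we denote by $y_1$ its component in $C_1$. The projection $y\mapsto y_1$ is $\F$-linear and commutes with $T$.

\begin{lemma}\label{lemma:innerproduct}
There is an inner product on the $\F$-vector space $R_1$ for which $T$ acts by selfadjoint operators, and such that
$$\forall D\in T,\ \forall\xi\in C,\quad\rho_{D\xi}(\xi)=\ip{D\xi}{\xi}\,x.$$
\end{lemma}

\begin{proof}
By \eqref{eq:b} and Corollary \ref{cor:firstorder}, $\rho_{D\xi}(\xi)=b(D\xi,\xi)\,x$. So if $\F=\R$ we take $b$.

Assume that $\F=\C$. For $\xi\in C_1$, identity \eqref{eq:b} with $D=\id_R$ and $\xi'=i\xi$ reads $2b(\xi,i\xi)=i\,q(\xi)-i\,q(i\xi)$. The left-hand side is real, so $q(i\xi)=q(\xi)$. Hence, on $C_1$, the form $b$ is the real part of a Hermitian inner product. On $C_2\oplus iC_2$ we take the Hermitian extension of the restriction of $b$ to $C_2$, and we declare the two summands orthogonal. The elements of $T$ are selfadjoint on each summand, and the real part of the resulting inner product restricts to $b$ on $C$. As $\ip{D\xi}{\xi}$ is real, it equals $b(D\xi,\xi)$.
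\end{proof}

\section{Extending the inner product}\label{section:extension}

\subsection{Main result}

We keep the setting of Section \ref{section:ground}, and we put
$$T_0:=\{D\in T:\Ran D\subseteq R_1\}.$$

\begin{prop}\label{prop:key}
Assume that $R_1\neq\{0\}$, that $\dim_\F R/R_1\leq1$, and that $T_0$ acts transitively on $R_1$. Then $S$ is symmetrizable.
\end{prop}

The proof goes through the following intermediate condition.
\begin{itemize}
\item[(H)] One has $K=\F x$, and $R$ carries an inner product for which the elements of $T$ are selfadjoint and $\rho_\xi(y)=\ip{\xi}{y}\,x$ for all $\xi\in C$ and $y\in R$.
\end{itemize}
We first examine what (H) implies by itself, as this will also be used for Theorem \ref{theo:criterion}.

\subsection{The identities of order two and three}

Assume that (H) holds, and identify $K$ with $\F$ by means of $x$. Then $c(v)\in C$ and $\rho(v)=\ip{c(v)}{-}$. The linear mapping $v\mapsto E(v)-E(v)^*$ vanishes on $S^{(u)}$, so it factors through $\R\times C$. Thus
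$$\forall v\in S,\quad E(v)-E(v)^*=a(v)\,A_0+A_1(c(v)),$$
where $A_0$ is a skew-adjoint operator on $R$, and $A_1$ is an $\R$-linear mapping from $C$ to the skew-adjoint operators on $R$.

\begin{lemma}\label{lemma:obstruction}
Under condition \emph{(H)}, the following hold.
\begin{enumerate}[(a)]
\item If $A_0=0$ and $A_1=0$, then $S$ is symmetrizable.
\item The operator $A_0$ and all the operators $A_1(\xi)$ have trace zero.
\item For every $\xi\in C$ there is $\delta_2\in R$ such that, for all $D\in T$,
$$-A_1(D\xi)\,\xi=D\delta_2\quad\text{and}\quad\ip{D\xi}{\delta_2}=0.$$
\item If $A_1=0$, then for every $\xi\in C$ there is $\delta_3\in R$ such that, for all $D\in T$,
$$\ip{D\xi}{\xi}\,A_0\xi=D\delta_3\quad\text{and}\quad\ip{D\xi}{\delta_3}=0.$$
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Extend the inner product to $V$ so that $x$ is a unit vector orthogonal to $R$. Then $Lv$ is selfadjoint for all $v\in S$. In particular $L$ is selfadjoint, and its eigenvalues are positive. So $L$ symmetrizes $S$.

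(b) For $v\in S$, the polynomial
$$\det\bigl(L(\sigma u+v)\bigr)=a(v)\,\sigma^m+\bigl(a(v)\tr E(v)-q(v)\bigr)\sigma^{m-1}+\cdots$$
has real coefficients. So $\tr E(v)$ is real whenever $a(v)\neq0$, and then for all $v\in S$ by density.

(c) Apply the Moving Lemma to some $s\in S$ such that $c(s)=\xi$. Write $Y(t)=\ip{X(t)+\delta(t)}{-}$. Then $\delta(t)=t^2\delta_2+t^3\delta_3+\cdots$, and this germ does not depend on $D$. Let $D\in T$, and set $E_t:=E(v_t)$. The first two identities in \eqref{eq:moving} give $E_tX=-c(v_t)=E_t^*(X+\delta)$, that is,
\begin{equation}\label{eq:skew}
\bigl(a(v_t)A_0+A_1(c(v_t))\bigr)X(t)=E_t^*\,\delta(t).
\end{equation}
The third one shows that $\ip{E_tX}{X}=a(v_t)$ is real. Hence $\ip{X}{(E_t-E_t^*)X}=0$, and \eqref{eq:skew} yields
\begin{equation}\label{eq:orth}
\ip{E_tX(t)}{\delta(t)}=0.
\end{equation}
Moreover $E_0=E_0^*=D$, while
$$c(v_t)=-t\,D\xi+O(t^2)\quad\text{and}\quad a(v_t)=t^2\ip{D\xi}{\xi}+O(t^3).$$
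It remains to take the coefficient of $t^2$ in \eqref{eq:skew} and that of $t^3$ in \eqref{eq:orth}.

(d) Here $\delta_2=0$, by (c) with $D=\id_R$. We take the coefficient of $t^3$ in \eqref{eq:skew} and that of $t^4$ in \eqref{eq:orth}.
\end{proof}

\subsection{Using the transitivity}

Until the end of Section \ref{section:extension}, the assumptions of Proposition \ref{prop:key} are in force. We call $\xi\in C$ \textbf{good} when $T_0\xi$ spans $R_1$ over $\F$. We record three remarks.
\begin{itemize}
\item The good vectors are dense in $C$. Indeed, $C$ includes the real span of an $\F$-basis of $R_1$, so no nonzero polynomial on the $\F$-vector space $R_1$ vanishes on $C$.
\item The vectors $Dy$, with $D\in T_0$ and $y\in C_1$, span $C_1$ over $\F$. This is seen by projecting $T_0\xi$ onto $C_1$ for a good vector $\xi$.
\item Each $\R$-linear mapping $f:C\to\F$ splits uniquely as
\begin{equation}\label{eq:split}
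f(\xi)=f'(\xi)+f''(\xi_1),
\end{equation}
with $f'$ an $\F$-linear form on $R_1$ and $f''$ an antilinear form on $C_1$. If $\F=\R$, this simply says that $f=f'$.
\end{itemize}

\begin{claim}\label{claim:vanishing}
Let $\Phi$ be a mapping from $C\times R_1$ to an $\F$-vector space, $\R$-linear in the first variable and $\F$-linear in the second one. If $\Phi(D\xi,\xi)=0$ for all $D\in T_0$ and $\xi\in C$, then $\Phi=0$.
\end{claim}

\begin{proof}
We can assume that $\Phi$ takes its values in $\F$. Split $\Phi(\xi,y)=\Phi'(\xi,y)+\Phi''(\xi_1,y)$ as in \eqref{eq:split}.

We first show that $\Phi''=0$, which needs a proof only if $\F=\C$. Let $D\in T_0$, $\xi_1\in C_1$ and $\xi_2\in C_2$. For $\xi=z\xi_1+\xi_2$, the expression $\Phi(D\xi,\xi)$ is a polynomial in $z$ and $\overline z$. Its coefficients on $\overline zz$ and $\overline z$ are $\Phi''(D\xi_1,\xi_1)$ and $\Phi''(D\xi_1,\xi_2)$, so both vanish. A complex sesquilinear form that vanishes on the diagonal is zero. Hence $\Phi''(D\xi_1,-)=0$, and $\Phi''=0$ by the second remark.

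Now $\Phi'(D\xi,\xi)=0$ for all $D\in T_0$, so $\Phi'(-,\xi)=0$ for every good $\xi$. The good vectors span $R_1$, and hence $\Phi'=0$.
\end{proof}

\begin{claim}\label{claim:H}
Condition \emph{(H)} holds.
\end{claim}

\begin{proof}
By Lemma \ref{lemma:innerproduct}, Claim \ref{claim:vanishing} applies to $\Phi(\xi,y):=\rho_\xi(y)-\ip{\xi}{y}x$. Thus
$$\forall\xi\in C,\ \forall y\in R_1,\quad\rho_\xi(y)=\ip{\xi}{y}\,x.$$
Next, let $y\in R$, and let $\psi$ be an $\F$-linear form on $K$. Split $f(\xi):=\overline{\psi(\rho_\xi(y))}$ as in \eqref{eq:split}. For $D\in T_0$ we have $Dy\in R_1$, so $\rho_{D\xi}(y)=\rho_\xi(Dy)=\ip{\xi}{Dy}x$. Hence
$$\forall\xi\in C,\quad f'(D\xi)+f''(D\xi_1)=\overline{\psi(x)}\,\ip{Dy}{\xi}.$$
By the uniqueness in \eqref{eq:split}, $f''\circ D$ vanishes on $C_1$ for all $D\in T_0$, so $f''=0$. If $\psi(x)=0$, we find $f'=0$ in the same way. It follows that there is a vector $y'\in R_1$ such that $\rho_\xi(y)=\ip{\xi}{y'}x$ for all $\xi\in C$.

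In particular, each $\rho_\xi$ maps into $\F x$. Yet $C\neq\{0\}$, and for $\xi\neq0$ the Curvature Lemma shows that $\rho_\xi$ maps onto $K$. Hence $K=\F x$.

Finally, set $R_2:=\bigcap_{\xi\in C}\Ker\rho_\xi$. In the above, $y-y'\in R_2$, and clearly $R_1\cap R_2=\{0\}$. So $R=R_1\oplus R_2$. By Corollary \ref{cor:firstorder}, $R_2$ is $T$-invariant. As $\dim_\F R_2\leq1$ and $T$ is real-diagonalizable, $T$ acts on $R_2$ by real scalars. Any extension of the inner product for which $R_2=R_1^\bot$ then satisfies (H).
\end{proof}

Note that the elements of $T_0$ vanish on $R_2$, since they map it into $R_1\cap R_2$.

\begin{claim}\label{claim:zero}
One has $A_1=0$ and $A_0=0$.
\end{claim}

\begin{proof}
A skew-adjoint operator that vanishes on $R_1$ maps into $R_2$. If its trace is zero, then it is zero because $\dim_\F R_2\leq1$. By Lemma \ref{lemma:obstruction}(b), it is therefore enough to prove that our operators vanish on $R_1$.

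Let $\xi$ be good, and take $\delta_2$ from Lemma \ref{lemma:obstruction}(c). Since $\delta_2$ is orthogonal to $T_0\xi$, it belongs to $R_2$. Hence $A_1(D\xi)\xi=-D\delta_2=0$ for all $D\in T_0$. By density, this holds for all $\xi\in C$. Claim \ref{claim:vanishing}, applied to $(\xi,y)\mapsto A_1(\xi)y$, shows that each $A_1(\xi)$ vanishes on $R_1$. So $A_1=0$.

Again let $\xi$ be good, and take $\delta_3$ from Lemma \ref{lemma:obstruction}(d). As before $\delta_3\in R_2$, and so $\ip{D\xi}{\xi}A_0\xi=0$ for all $D\in T_0$. The nonzero vector $\xi\in R_1$ is not orthogonal to $T_0\xi$, whence $A_0\xi=0$. Thus $A_0$ vanishes on $R_1$, and $A_0=0$.
\end{proof}

By Lemma \ref{lemma:obstruction}(a), this proves Proposition \ref{prop:key}.

\section{Completing the proofs}\label{section:completing}

\subsection{Proof of Theorem \ref{theo:main}}

Point (b) was proved in Section \ref{section:examples}. We prove (a) by induction on $n\geq3$. Let $S$ be real-diagonalizable with $\dim S>\theta(n)$. We can assume that $\id\in S$, and we use the notation of Sections \ref{section:ground} and \ref{section:extension}. Set
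$$k:=\dim_\F R_1\quad\text{and}\quad\ell:=\dim_\F R/R_1,$$
so that $k+\ell=m\leq n-1$. The space $T$ is real-diagonalizable and leaves $R_1$ invariant. By \eqref{eq:dimS} and Lemma \ref{lemma:dim},
\begin{equation}\label{eq:count}
\dim S\leq1+dk+h(k)+h(\ell)=h(k+1)+h(\ell).
\end{equation}

\medskip
\noindent\textbf{Case 1: $k=0$.}
Then $c$ and $\rho$ vanish on $S$. So $S$ leaves $R$ invariant and acts on $K$ by real scalars. By \eqref{eq:count} we have $\theta(n)<1+h(m)$. This forces $m=n-1$, and also $n\geq4$ because $1+h(2)=d+3\leq\theta(3)$. The space induced by $S$ on $R$ has dimension at least $\dim S-1\geq\theta(n)>\theta(n-1)$. By induction it is symmetrizable, and hence so is $S$.

\medskip
\noindent\textbf{Case 2: $k\geq1$ and $\ell\geq2$.}
As $h$ is increasing and convex, \eqref{eq:count} gives
$$\dim S\leq h(n-2)+h(2)=h(n-2)+d+2\leq\theta(n).$$
So this case does not occur.

\medskip
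\noindent\textbf{Case 3: $k\geq1$ and $\ell\leq1$.}
By Proposition \ref{prop:key}, it suffices to show that $T_0$ acts transitively on $R_1$. Assume that it does not.

The space $T$ acts on $R/R_1$ by real scalars, so $\dim T\leq\dim T_0+\ell$. An element of $T_0$ that vanishes on $R_1$ has square zero, and hence is zero. Thus Lemma \ref{lemma:innerproduct} identifies $T_0$ with an intransitive subspace of $\Herm_k(\F)$.

If $k\leq n-2$, then \eqref{eq:dimS} and point (a) of the Transitivity Lemma give
$$\dim S\leq1+dk+h(k-1)+1=h(k)+d+1\leq\theta(n).$$
If $k=n-1$, then $\ell=0$ and $T_0=T$ contains the identity. Point (b) of the same lemma gives
$$\dim S\leq1+d(n-1)+h(n-3)+1=h(n-2)+2d+1,$$
unless $\F=\C$ and $n=5$, where it gives $\dim S\leq1+8+6=15$. Each time we contradict $\dim S>\theta(n)$. This completes the proof. \qed

\subsection{Proof of Theorem \ref{theo:criterion}}

Here $\mu=1$ and $u\in\Omega$. Since $a$ is real-valued, the Curvature Lemma shows that
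\begin{equation}\label{eq:orbit}
\dim Sy\leq d(n-1)+1\quad\text{whenever $y$ spans $K_w$ for some $w\in\Omega$.}
\end{equation}
By assumption (i), $u$ is therefore an admissible choice in Section \ref{section:moving}, and $C=R$. By assumption (ii), the element $D:=E(v)$ of $T$ has only simple eigenvalues.

Equip $R$ with the inner product of Lemma \ref{lemma:innerproduct}, and set $\Phi(\xi,y):=\rho_\xi(y)-\ip{\xi}{y}x$. We have $\Phi(\xi,\xi)=0$, so $\Phi$ is skew-symmetric, and hence $\F$-bilinear. Also $\Phi(D\xi,y)=\Phi(\xi,Dy)$, so distinct eigenspaces of $D$ are $\Phi$-orthogonal. As these eigenspaces are lines, $\Phi=0$. Thus (H) holds.

Applying Lemma \ref{lemma:obstruction}(c) to $\id_R$ and to $D$, we obtain
\begin{equation}\label{eq:commute}
\forall\xi\in R,\quad A_1(D\xi)\xi=DA_1(\xi)\xi\quad\text{and}\quad\ip{\xi}{A_1(\xi)\xi}=0.
\end{equation}
Set $\tau(y_1,y_2,y_3):=\operatorname{Re}\ip{y_1}{A_1(y_3)y_2}$. This $\R$-trilinear form is skew-symmetric in its first two variables. Let $y_1,y_2,y_3$ now be eigenvectors of $D$, with eigenvalues $\alpha,\beta,\gamma$. We show that $\tau(y_1,y_2,y_3)=0$.

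By \eqref{eq:commute}, the vector $A_1(y_3)y_3$ belongs to $\F y_3$ and is orthogonal to $y_3$, so it is zero. This settles the cases $\beta=\gamma$ and $\alpha=\gamma$. Next, polarizing the first identity in \eqref{eq:commute} gives
$$(\gamma-\alpha)\,\tau(y_1,y_2,y_3)=(\beta-\alpha)\,\tau(y_3,y_1,y_2),$$
which settles the case $\alpha=\beta\neq\gamma$. If $\alpha,\beta,\gamma$ are distinct, three applications of this relation give
$$\tau(y_1,y_2,y_3)=\frac{\beta-\alpha}{\gamma-\alpha}\cdot\frac{\alpha-\gamma}{\beta-\gamma}\cdot\frac{\gamma-\beta}{\alpha-\beta}\,\tau(y_1,y_2,y_3)=-\tau(y_1,y_2,y_3).$$
Hence $\tau=0$, i.e., $A_1=0$.

Finally, Lemma \ref{lemma:obstruction}(d), applied to $\id_R$ and to $D$, gives $\ip{\xi}{\xi}\,DA_0\xi=\ip{D\xi}{\xi}\,A_0\xi$. Since $n\geq3$, the operator $D$ is not scalar. So, for a dense set of vectors $\xi$, the quotient $\ip{D\xi}{\xi}/\ip{\xi}{\xi}$ is not an eigenvalue of $D$, and then $A_0\xi=0$. Therefore $A_0=0$, and $S$ is symmetrizable by Lemma \ref{lemma:obstruction}(a). \qed

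\section{Applications to hyperbolic systems}\label{section:application}

\subsection{Smooth symmetrizers}

For a system with variable coefficients, the energy method calls for a symmetrizer that is a smooth function of the point. Nishitani and Vaillant \cite{NV1,NV2,NV3} obtained such symmetrizers from assumptions on the reduced dimension. In the complex case, for instance, they assume that the system is symmetrizable at each point and has defect at most $n-2$. In the next result, symmetrizability at each point is part of the conclusion. The defect can be as large as $n-2$ if $\F=\R$, and as large as $2n-3$ if $\F=\C$ and $n\geq4$.

\begin{cor}
Let $n\geq3$, and let $B_1,\dots,B_\nu$ be smooth mappings from a manifold to $\Mat_n(\F)$. Assume that, at each point $p$, the space $S_p:=\Vect_\R(I_n,B_1(p),\dots,B_\nu(p))$ is real-diagonalizable and
$$\dim S_p>\max\bigl(\theta(n),\,h(n-1)+1\bigr).$$
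Then there is a smooth mapping $p\mapsto L(p)$, with positive definite Hermitian values, such that all the matrices $L(p)B_j(p)$ are Hermitian.
\end{cor}

\begin{proof}
By Theorem \ref{theo:main}, $S_p$ has a symmetrizer $L(p)$, which we normalize to have trace $1$. Let $L'\in\Herm_n(\F)$ satisfy $L'S_p\subseteq\Herm_n(\F)$. Then $L(p)^{-1}L'$ is diagonalizable with real eigenvalues and commutes with $S_p$. By Lemma \ref{lemma:dim}, $S_p$ has no nontrivial invariant subspace, so $L'\in\R L(p)$.

Thus the real linear system $L'B_j(p)=B_j(p)^*L'$, $1\leq j\leq\nu$, has a one-dimensional space of Hermitian solutions at every point. These spaces form a smooth line bundle, and its section with trace $1$ is smooth.
\end{proof}

\subsection{Perturbations of symmetric systems}

Denote by $\calD_\nu\subseteq\Mat_n(\F)^\nu$ the set of all $\nu$-tuples that span a real-diagonalizable space. It contains the coefficient lists of all the strongly hyperbolic systems in $\nu$ space variables.

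\begin{cor}
Let $n\geq3$. Assume that $\nu\geq n+1$ if $\F=\R$, and that $\nu\geq2n$ if $\F=\C$. Then every tuple in some dense open subset of $\Herm_n(\F)^\nu$ has a neighborhood in $\calD_\nu$ that consists of symmetrizable tuples.
\end{cor}

\begin{proof}
Set $r:=d(n-1)+1$, so that $\nu\geq r+1$. Consider the tuples $(B_1,\dots,B_\nu)\in\calD_\nu$ for which $B_1$ has a simple least eigenvalue $\lambda$, with an eigenvector $x$ such that $x,B_2x,\dots,B_rx$ are linearly independent over $\R$. They form an open subset of $\calD_\nu$.

For such a tuple, set $u:=B_1-\lambda I_n$. By \eqref{eq:orbit}, a unique matrix $v$ in $B_{r+1}+\Vect_\R(I_n,B_2,\dots,B_r)$ vanishes at $x$. The line $\F x$ and the matrices $u$ and $v$ depend continuously on the tuple. Hence the further condition that $\overline u^{\,-1}\overline v$ have $n-1$ distinct eigenvalues defines an open subset $O$ of $\calD_\nu$. By Theorem \ref{theo:criterion}, all the tuples in $O$ are symmetrizable.

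It remains to see that $O\cap\Herm_n(\F)^\nu$ is dense in $\Herm_n(\F)^\nu$. Starting from any Hermitian tuple, we meet the first conditions by perturbing $B_1$, and then $B_2,\dots,B_r$. This is possible because $\dim\Herm_n(\F)x=r$. Adding to $B_{r+1}$ a Hermitian matrix that vanishes at $x$ then adds the same matrix to $v$, and a suitable small one makes the eigenvalues of $\overline u^{\,-1}\overline v$ distinct.
\end{proof}

We do not claim that the numerical assumptions in these two corollaries are optimal.

\end{document}
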